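\documentclass{elsart}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}

\title{Security analysis of chaotic modulation and masking:
optimal retrieval of arbitrary band-limited plaintexts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This letter revisits Bowong's chaotic communication scheme, which
Alvarez et al.\ broke approximately for plaintexts lying above the
carrier band. We prove that, for almost every initial state, it is
broken for every nonconstant band-limited plaintext, even if all the
parameters and the whole driving signal are secret. One linear
regression on an arbitrarily short ciphertext segment, known to
precision $\eps$, returns the plaintext, the parameters and the drive
with error $\eps^{1-o(1)}$. For a fixed success probability the error is
$\eps\exp[O(\log\eps^{-1}/\log\log\eps^{-1})]$, and no attack can improve
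the order of this exponent. The same method breaks almost every
polynomial transmitter of any order and degree greater than one.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Chaotic masking conceals a message by adding it to the output of a
chaotic oscillator. Chaotic modulation also lets the message act on the
oscillator. Many attacks on such systems are known \cite{survey}, and
three lines of work are close to ours.

\begin{itemize}
\item Signal separation. Spectral methods \cite{Yang}, forecasting
\cite{Short}, return maps \cite{Perez} and nonlinear inverses of linear
filters \cite{Broomhead} estimate messages that are weak, narrow-band or
outside the carrier band. Their accuracy is mainly assessed numerically.

\item Parameter estimation. Keys have been obtained by adaptive
synchronization \cite{Dedieu}, from derivatives of the transmitted signal
\cite{Beth,Vaidya} and, with known plaintext, from input--output
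equations \cite{Anstett}. Slowly modulated parameters can be read by
fitting a differential equation \cite{Anishchenko}.

\item Identification by regression. Fitting a dictionary of monomials
\cite{Brunton} has rigorous guarantees \cite{Tran,Shumaylov}. A recent
zero--one law \cite{Boulle} shows that if one input identifies finitely
many constant coefficients, then almost every input does. These results
do not treat an unknown band-limited signal added to the only observed
variable.
\end{itemize}

Bowong \cite{Bowong} proposed the following transmitter, written here in
the corrected form of \cite{Alvarez}:
\begin{equation}\label{master}
\begin{aligned}
\dot x_1&=x_2, & \dot x_2&=-cx_2-d^2(x_1-x_3-x_1x_3)+u(t),\\
\dot x_3&=x_4, & \dot x_4&=-ax_4-x_3-b^2x_3^3-f(x_1+x_1^2/2)+e(t).
\end{aligned}
\end{equation}
The plaintext is $u$ and the ciphertext is $y=x_1+u$. The published values
are $a=0.03$, $b=1$, $c=0.3$, $d=0.985$, $f=0.1$ and $e(t)=0.7\cos t$.

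Alvarez, Hern\'andez, Mu\~noz, Montoya and Li \cite{Alvarez} showed by
simulation that plaintexts such as $\cos 7t$ and $(1+\sin 0.2t)\cos 7t$
can be read without the parameters, using a high-pass filter or a
second-order intruder receiver. Both attacks rely on the spectral gap
between plaintext and carrier. Indeed, their receiver is itself a filter,
with transfer function $(s^2+s)/(s^2+s+100)$, and its gain at the drive
frequency is below $0.015$. Neither attack has an error bound or yields
the parameters. A natural repair is therefore left open: keep the
parameters and the drive secret, and place a strong plaintext inside the
carrier band.

We prove that this repair fails. The ciphertext obeys a differential
equation in which the plaintext appears as a time-dependent coefficient,
and linear least squares finds that coefficient almost to the precision
of the data. We also prove a matching limit for all attacks, and extend
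the attack to generic polynomial transmitters. We know of no earlier
ciphertext-only attack on additive chaotic masking whose error provably
tends to zero for arbitrary band-limited plaintexts and unknown
parameters.

The main difficulty is to control a regression whose number of unknowns
grows without bound. We do so through the branching of solutions in
complex time. Such branching is a classical sign of nonintegrability
\cite{Ziglin}, known for the Duffing oscillator \cite{Fournier}, and we
compute it by Painlev\'e's scaling method and residues, in the spirit of
\cite{Goriely}. The principle that branching prevents very fast rational
approximation is due to Gonchar \cite{Gonchar}.

\section{System key specification and main result}

No key is specified in \cite{Bowong}, so we grant the designer a very
large one. It consists of the real numbers $a,b^2,c,d^2,f$, with
$bd\ne0$, together with the function $e$. The state $x(0)$ is also
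secret.

Let $B(W,M)$ be the set of real signals bounded by $M$ with spectrum in
$[-W,W]$. Equivalently, they extend to entire functions with
$|u(t)|\le M\eu^{W|\mathrm{Im}\,t|}$. A signal is \emph{band-limited} if
it lies in some $B(W,M)$. Sums, products and derivatives of band-limited
signals are band-limited, and $|u^{(j)}|\le MW^j$ on the real line.

The intruder samples $y$ on $I=[-T,T]$, where $T>0$ is arbitrary. Each
sample carries an arbitrary error smaller than $\eps$. A state is
\emph{admissible} if its solution exists on $I$; such states form an open
set. We write $\|\cdot\|$ for the maximum norm on $I$, and
\[
L=\log(1/\eps),\qquad \ell=L/\log L .
\]
The \emph{error} of an attack is its worst case over the sampling errors.
The letter $C$ denotes positive constants that may change from line to
line.

\begin{thm}\label{main}
There is an attack, depending only on $T$ and $\eps$, that takes
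$O(L\log L)$ samples, solves one linear least-squares problem with
$O(\ell)$ unknowns, and has the following properties. Fix any parameters
with $bd\neq0$ and any nonconstant band-limited $u$ and $e$. Let
$\mathcal E$ be the largest error in $a,b^2,c,d^2,f$ and, on $I$, in $u$
and $e$.
\begin{itemize}
\item[(i)] For each compact set $\Xi$ of admissible states there is $C$
such that, for $0<\delta\le1/2$ and $\eps<\eps_0(\delta)$,
\[
\mathcal E\le\eps\exp\bigl(C\ell\log(1/\delta)\bigr)
\]
outside a subset of $\Xi$ of Lebesgue measure at most $\delta$.
\item[(ii)] For almost every admissible state, as $\eps\to0$,
\[
\mathcal E\le\eps\exp\bigl(O(\ell\log\log L)\bigr)=\eps^{1-o(1)}.
\]
\item[(iii)] For almost every admissible state, no other choice of
parameters, band-limited drive and band-limited plaintext produces the
same ciphertext on $I$, from any state.
\end{itemize}
\end{thm}

The amplitudes and bandwidths are unrestricted and unknown to the
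intruder. Some assumption on the plaintext is necessary: after putting
$u=y-x_1$ in (\ref{master}), every key locally decrypts $y$ to some
function.

Some states must also be excluded. For any constant $\bar x\ne-1$, take
$x_1\equiv\bar x$, $u=\cos t-\bar x$ and
$x_3=(\bar x-u/d^2)/(1+\bar x)$, and define $e$ by the last equation of
(\ref{master}). Then $y=\cos t$ for every $\bar x$.

\section{Coefficient retrieval by a regression attack}\label{regression}

Consider any system $\dot x=F(t,x)$ in $\mathbb R^q$ with scalar output
$Y$, where $F$ and $Y$ are polynomials in $x$ with band-limited
coefficients. Fix an interior point $t_0$ of $I$ and a compact set $\Xi$
of admissible states $\xi=x(t_0)$. Their solutions are holomorphic and
uniformly bounded on a fixed bounded complex domain $\Omega\supset I$.

Let $\Phi_0,\dots,\Phi_J$ be fixed monomials in
$Y,\dot Y,\dots,Y^{(\nu)}$. We use two hypotheses.

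\begin{itemize}
\item[(E)] \emph{Equation.} There are $W_0,M_0$ such that each
$\xi\in\Xi$ has coefficients $A_j\in B(W_0,M_0)$ with
$\Phi_0+\sum_{j=1}^JA_j\Phi_j=0$ on $I$.
\item[(B)] \emph{Branching.} For some $\xi^*\in\mathbb C^q$, the solution
continues analytically along $J$ closed paths based at $t_0$, and the $J$
final values of the vector $(\Phi_1,\dots,\Phi_J)$ are linearly
independent.
\end{itemize}

Hypothesis (B) concerns one complex solution, which may be far from the
transmitted one. It is used only in the analysis.

\emph{The attack.} Put $N=\lceil L\log L\rceil$ and $n=\lceil2\ell\rceil$.
\begin{enumerate}
\item Interpolate the samples of $Y$ at the $N+1$ Chebyshev points of $I$.
From this polynomial and its derivatives form the monomials
$\hat\Phi_j$.
\item Find real polynomials $\hat A_j$ of degree at most $n$ that minimize
\[
\int_I\Bigl(\hat\Phi_0+\sum_{j=1}^J\hat A_j\hat\Phi_j\Bigr)^2dt .
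\]
\end{enumerate}

The accuracy is governed by
\[
\sigma_n(\xi)=\min\Bigl\{\Bigl\|\sum_{j=1}^JQ_j\Phi_j\Bigr\|:\
Q_j\in\mathbb R[t],\ \deg Q_j\le n,\ \max_j\|Q_j\|=1\Bigr\}.
\]
To bound it we recall three classical facts.

\begin{itemize}
\item[(F1)] Two-constants theorem \cite{Ransford}. Let $g$ be holomorphic
with $|g|\le H$ in a domain containing a segment or disc $E$ and a compact
set $E'$. Then $\sup_{E'}|g|\le H^{1-\theta}\sup_E|g|^\theta$, where
$\theta\in(0,1)$ depends only on the three sets. By a chain of discs, this
also holds for continuation along a fixed path.
\item[(F2)] For polynomials of degree at most $n$, the coefficient norm
and the maximum norms on fixed segments or discs agree within factors
$\eu^{Cn}$.
\item[(F3)] Cartan's estimate \cite[Ch.~I, Thm.~11]{Levin}. Let $g$ be
holomorphic with $|g|\le H$ for $|\zeta|\le2\eu r$, let $g(0)=1$, and let
$0<\eta\le1$. Then $\log|g|\ge-(2+\log\frac{3\eu}{2\eta})\log H$ for
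$|\zeta|\le r$, outside discs whose radii sum to at most $4\eta r$.
\end{itemize}

\begin{lem}\label{cond}
Under (B) there is $C$ such that, for all $n\ge1$ and $K>0$,
\[
\mathrm{meas}\{\xi\in\Xi:\sigma_n(\xi)<\eu^{-Kn}\}\le C\eu^{-K/C}.
\]
\end{lem}

\begin{pf}
Let the ball $|\xi|\le R$ contain $\Xi$ and $\xi^*$. Choose a closed disc
$\Delta\subset\Omega$ centred at $t_0$, so small that:
\begin{itemize}
\item the solutions are jointly holomorphic near
$\Delta\times\{\xi\in\mathbb C^q:|\xi|\le20R\}$;
\item the $J\times J$ matrix of continued functions in (B) is holomorphic
and invertible on $\Delta$.
\end{itemize}
Rescale time so that $\Delta$ is the unit disc, and let $\|\cdot\|_2$ be
the Euclidean norm of the Taylor coefficients. On tuples of complex
polynomials of degree at most $n$ define $M_n(\xi)Q=\sum Q_j\Phi_j$. This
operator is holomorphic in $\xi$ and has norm at most $C$. Let
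$\tilde\sigma_n(\xi)$ be its least singular value.

\emph{Step 1: the branched solution.} Let $\|Q\|_2=1$ and $g=M_n(\xi^*)Q$.
Then $|g|\le2\|g\|_2$ on $\frac12\Delta$. The function $g$ continues along
each of the $J$ paths with bound $\eu^{Cn}$, while $Q$ returns unchanged.
By (F1), each continuation is at most $\eu^{Cn}\|g\|_2^\theta$ on
$\frac12\Delta$. Inverting the matrix gives the same bound for $Q$ there.
By (F2),
\[
\tilde\sigma_n(\xi^*)\ge\eu^{-Cn}.
\]

\emph{Step 2: transfer to real states.} With $\dagger$ denoting the
adjoint, put
\[
\mathcal D_n(\xi)=\det\bigl(M_{2n}(\xi^*)^\dagger M_{2n}(\xi)\bigr).
\]
The matrix has size $J(2n+1)$. Thus $\mathcal D_n$ is holomorphic,
$|\mathcal D_n|\le\eu^{Cn}$, and Step 1 gives
$|\mathcal D_n(\xi^*)|\ge\eu^{-Cn^2}$.

Apply (F1) to
$\zeta\mapsto\mathcal D_n(\mathrm{Re}\,\xi^*+\zeta\,\mathrm{Im}\,\xi^*)$ in
$|\zeta|<2$, with $E=[-1,1]$ and $E'=\{i\}$. This gives a real $\xi_0$
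with $|\xi_0|\le2R$ and $|\mathcal D_n(\xi_0)|\ge\eu^{-Cn^2}$. On every
real line through $\xi_0$, apply (F3) to
$\mathcal D_n/\mathcal D_n(\xi_0)$ with $r=3R$ and $\log H\le Cn^2$.
Integration in polar coordinates gives
\begin{equation}\label{sublevel}
\mathrm{meas}\{\xi\in\Xi:|\mathcal D_n(\xi)|<\eu^{-Kn^2}\}\le C\eu^{-K/C}.
\end{equation}

\emph{Step 3: one small singular value produces many.} Let $Q$ attain
$\tilde\sigma_n(\xi)$, with $\|Q\|_2=1$. For every scalar polynomial $S$
of degree at most $n$,
\[
\|M_{2n}(\xi)(SQ)\|_2\le\sqrt{n+1}\,\|S\|_2\,\tilde\sigma_n(\xi),
\qquad \|SQ\|_2\ge4^{-n}\|S\|_2 .
\]
The second inequality holds because the Mahler measure is multiplicative
and, in degree at most $n$, lies between $2^{-n}\|\cdot\|_2$ and
$\|\cdot\|_2$. The tuples $SQ$ form a space of dimension $n+1$. Hadamard's
inequality, in an orthonormal basis extending one of this space, gives
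\[
|\mathcal D_n(\xi)|\le\eu^{Cn^2}\tilde\sigma_n(\xi)^{n+1}.
\]
With (\ref{sublevel}), this proves the assertion for $\tilde\sigma_n$.

Finally, (F1) on $\Omega$ and (F2) give
$\tilde\sigma_n\le\eu^{Cn}\sigma_n^\theta$ uniformly on $\Xi$. The
assertion for $\sigma_n$ follows after enlarging $C$. \qed
\end{pf}

\begin{prop}\label{attack}
Under (E) and (B), the error
$\max_{j,\,i\le\nu}\|\hat A_j^{(i)}-A_j^{(i)}\|$ satisfies bounds (i) and
(ii) of Theorem~\ref{main} on $\Xi$. For almost every $\xi\in\Xi$, the
$A_j$ are the only band-limited coefficients satisfying the equation in
(E).
\end{prop}

\begin{pf}
The Chebyshev interpolants of the exact $Y$ converge geometrically, with
their derivatives and uniformly on $\Xi$. The Lebesgue constant is
$O(\log N)$ \cite{Trefethen}, and by Markov's inequality each derivative
amplifies the interpolated noise by at most $N^2/T$. Hence
$\|\hat\Phi_j-\Phi_j\|\le L^C\eps$ for small $\eps$.

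Let $A_j^n$ be the Taylor polynomial of $A_j$ of degree $n$. It
approximates $A_j$ and its first $\nu$ derivatives on $I$ within
$(C/n)^n\le\eps$. So the choice $A^n$ leaves a residual of at most
$L^C\eps$, and in $L^2(I)$ the minimizer does no worse. Both residuals
are polynomials of degree $O(N)$, whose maximum norm is at most $CN$
times their $L^2$ norm. For $Q=\hat A-A^n$ we obtain
\[
\sigma_n\max_j\|Q_j\|\le\Bigl\|\sum Q_j\Phi_j\Bigr\|
\le L^C\eps\,\bigl(1+\max_j\|Q_j\|\bigr).
\]
If $\sigma_n\ge\eps^{1/2}$ and $\eps$ is small, the last term can be
absorbed on the left. Using Markov's inequality again, the error is at
most $L^C\eps/\sigma_n$.

Bound (i) now follows from Lemma~\ref{cond} with $K=C\log(1/\delta)$. For
(ii), apply that lemma in degree $2^k$ with $K=2C\log k$. The measures are
summable and $\sigma_n$ is nonincreasing. By the Borel--Cantelli lemma,
almost every $\xi$ satisfies
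\begin{equation}\label{ae}
\sigma_n(\xi)\ge\exp(-Cn\log\log n)\quad\mbox{for all large }n,
\end{equation}
which gives (ii).

If $\tilde A$ is another band-limited solution, then
$\sum(A_j-\tilde A_j)\Phi_j=0$. Truncation at any degree $n$ gives
$\|A_j-\tilde A_j\|\le(C/n)^n(1+1/\sigma_n)$, which tends to zero by
(\ref{ae}). \qed
\end{pf}

Continuation along a closed path sends the state at $t_0$ to a new state
at $t_0$. We call this its \emph{monodromy map}. The following lemma will
be used to verify (B).

\begin{lem}\label{grid}
Let the system, $q$ closed paths and affine coordinates on $\mathbb C^q$
depend on a parameter $\mu\ne0$. Suppose that, as $\mu\to0$, the monodromy
maps $R_1,\dots,R_q$ converge locally uniformly to translations by the
vectors of a basis. Then, for each $m$ and small $\mu$, some solution has
finitely many branches whose values at $t_0$ lie on no hypersurface of
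degree at most $m$.
\end{lem}

\begin{pf}
The points $R_1^{k_1}\cdots R_q^{k_q}(0)$, $0\le k_i\le m$, are values of
branches of one solution. They converge to a grid with $m+1$ points in
each basis direction. Evaluation on this grid is injective on polynomials
of degree at most $m$, and injectivity is an open condition. \qed
\end{pf}

\section{Plaintext and key retrieval for Bowong's transmitter}

We now prove Theorem~\ref{main}. Put
\[
D=d^2,\quad \beta=b^2/d^4,\quad \gamma=Df/2,\quad s=D+u,\quad h=D(e+f/2).
\]
In the variables $p=1+x_1$ and $z=Dx_3$, system (\ref{master}) reads
\begin{equation}\label{pz}
\ddot p+c\dot p+(D-z)p=s,\qquad
\ddot z+a\dot z+z+\beta z^3+\gamma p^2=h .
\end{equation}
The intruder observes $Y=y+1=p+u$.

\subsection{The ciphertext equation}

Write $p_i=p^{(i)}$ and $Z=p_2+cp_1-s$, so that $z=D+Z/p_0$. Multiplying
the second equation of (\ref{pz}) by $p_0^3$ gives $G=0$, where
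\begin{align}
G={}&p_0^2\ddot Z-2p_0p_1\dot Z-p_0p_2Z+2p_1^2Z
      +a(p_0^2\dot Z-p_0p_1Z)\nonumber\\
   &+p_0^2(Z+Dp_0)+\beta(Z+Dp_0)^3+\gamma p_0^5-hp_0^3 .\label{G}
\end{align}
Thus $G=p_0^2p_4+G_1(t;p_0,\dots,p_3)$, where $G_1$ has degree at most
five and band-limited coefficients.

Take $\Phi_0=Y^2Y^{(4)}$. Let $\Phi_1=YY^{(4)}$ and $\Phi_2=Y^{(4)}$, and
let $\Phi_3,\dots,\Phi_{128}$ be the monomials of degree at most five in
$Y,\dots,Y^{(3)}$. Substituting $p_i=Y^{(i)}-u^{(i)}$ in $G=0$ proves (E).
The only term containing $Y^{(4)}$ is $(Y-u)^2Y^{(4)}$, so
\begin{equation}\label{read}
u=-A_1/2 .
\end{equation}

Once $u$ is known, the reverse substitution recovers the coefficients of
$G$. Denote them by square brackets. From (\ref{G}),
\begin{equation}\label{key}
\begin{aligned}
{}[p_2^3]&=\beta, & [p_1p_2^2]&=3\beta c, & [p_0p_2^2]&=3\beta D-1,\\
{}[p_0^2p_3]&=a+c, & [p_0^5]&=\gamma, & [p_0^3]&=D+\beta D^3-h(t).
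\end{aligned}
\end{equation}
These give $\beta,c,D,a,\gamma,h$ in turn, and hence the key.

The attack applies (\ref{read}) and (\ref{key}) to $\hat A$, evaluating
the constant parameters at $t=0$. Since $\beta D\ne0$, these operations
are locally Lipschitz in the $A_j$ and their first four derivatives. The
flow of (\ref{master}) from $0$ to $t_0$ multiplies volumes by the
constant $\eu^{-(a+c)t_0}$, so states may be measured at either time.
Therefore all of Theorem~\ref{main} follows from
Proposition~\ref{attack} once (B) is verified.

\subsection{Branching of the transmitter}

Neither $s$ nor $\dot h+ah$ vanishes identically, because $s$ and $h$ are
nonconstant and bounded on the real line. Choose $t_0$ inside $I$ with
\[
s_0=s(t_0)\ne0,\qquad h_1=\dot h(t_0)+ah(t_0)\ne0 .
\]
Let $\kappa=i\sqrt{2/\beta}$ and $k_0=1-2a^2/9$. For small $\mu$ put
\[
\omega=1-\frac{a\mu\tau}3,\quad
t=t_0+\int_0^\tau\frac{\mu}{\omega}\,d\tau,\quad
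p=\mu^2P(\tau),\quad z=\frac{\kappa\omega}{\mu}U(\tau).
\]
With primes for $d/d\tau$, equations (\ref{pz}) become
\begin{align*}
P''&=\omega^{-2}\bigl[s(t)+\mu\kappa\omega UP
       +\mu(a/3-c)\omega P'-\mu^2DP\bigr],\\
U''&=2U^3-\mu^2k_0\omega^{-2}U
       +\mu^3\kappa^{-1}\omega^{-3}\bigl[h(t)-\gamma\mu^4P^2\bigr].
\end{align*}
This system is holomorphic at $\mu=0$. The second equation expands as
\begin{equation}\label{PII}
U''=2U^3-\mu^2k_0\Bigl(1+\frac{2a\mu\tau}3\Bigr)U
    +\frac{\mu^3h(t_0)}{\kappa}+\mu^4\Psi+O(\mu^5),
\end{equation}
where $\Psi=h_1\tau/\kappa-k_0a^2\tau^2U/3$.

At $\mu=0$ take the initial state $X_0=(P,P',U,U')=(0,0,0,1)$. Its
solution consists of $P_0=s_0\tau^2/2$ and the elliptic function $U_0$
with $U_0'^2=U_0^4+1$. The poles of $U_0$ are simple, and both residues
$\pm1$ occur in each period cell. Choose four distinct poles
$\tau_1,\dots,\tau_4$ of residue $1$. The equation $U_0''=2U_0^3$ gives
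\begin{equation}\label{laurent}
U_0=(\tau-\tau_j)^{-1}+O\bigl((\tau-\tau_j)^3\bigr).
\end{equation}
Fix loops from $0$, the $j$th winding once around $\tau_j$ and around no
other pole. For small $\mu$ they give closed paths in the $t$-plane.
Their monodromy maps $R_j(X,\mu)$ are holomorphic near $(X_0,0)$.

\emph{The $P$ components.} At $\mu=0$ every $P$ is a polynomial, so these
components of $R_j(X,\mu)-X$ are divisible by $\mu$. At $X_0$ the
first-order correction satisfies $P_1''=\kappa U_0P_0+{}$a polynomial in
$\tau$, with zero initial data. After the $j$th loop, the residue theorem
gives
\[
(P_1,P_1')=\pi i\kappa s_0\,(-\tau_j^3,\ \tau_j^2).
\]

\emph{The $U$ components.} Without its last two terms, (\ref{PII}) has
the form $U''=2U^3+(\lambda_0+\lambda_1\tau)U+\lambda_2$. For
$\lambda_1\ne0$ this is the second Painlev\'e equation, up to affine
changes of variables. For $\lambda_1=0$ it is solved by elliptic functions
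and their degenerations. In both cases all solutions are meromorphic in
the plane \cite{Gromak}, so its monodromy is trivial. Hence the $U$
components of $R_j(X,\mu)-X$ are divisible by $\mu^4$.

At $X_0$ the coefficient of $\mu^4$ is found by continuing the solution of
\[
\eta''=6U_0^2\eta+\Psi,\qquad \eta(0)=\eta'(0)=0,
\]
with $\Psi$ evaluated on $U_0$. The homogeneous equation has the
meromorphic solutions $\psi_1=U_0'$ and $\psi_2=U_0+\tau U_0'$, with
initial data $(1,0)$ and $(0,2)$. Moreover
$(\psi_k\eta'-\psi_k'\eta)'=\psi_k\Psi$. By (\ref{laurent}),
$\psi_2-\tau_j\psi_1=O((\tau-\tau_j)^3)$, and
\[
\mathrm{Res}_{\tau_j}\psi_1\Psi=\Gamma,\qquad
\mathrm{Res}_{\tau_j}\psi_2\Psi=\tau_j\Gamma,\qquad
\Gamma=\frac{k_0a^2}3-\frac{h_1}\kappa .
\]
Here $\Gamma\neq0$, because $h_1/\kappa$ is nonzero and purely imaginary.
After the $j$th loop, $(\eta,\eta')=\pi i\Gamma(-\tau_j,2)$.

Now use the coordinates $(P/\mu,\,P'/\mu,\,U/\mu^4,\,(U'-1)/\mu^4)$ at
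$\tau=0$. They are affine in $x(t_0)$, and bounded sets in them shrink to
$X_0$ as $\mu\to0$. Thus $R_j$ converges locally uniformly to translation
by
\[
\pi i\,(-\kappa s_0\tau_j^3,\ \kappa s_0\tau_j^2,\ -\Gamma\tau_j,\ 2\Gamma).
\]
By the Vandermonde determinant these four vectors form a basis.
Lemma~\ref{grid} supplies branches of one solution whose states at $t_0$
lie on no hypersurface of degree at most $14$.

Suppose that a constant linear combination of $\Phi_1,\dots,\Phi_{128}$
vanishes at $t_0$ on all these branches. In terms of the $p_i$ it is
$(\alpha_1p_0+\alpha_0)p_4+S(p_0,\dots,p_3)$, with $\deg S\le5$. Since
$G=0$, the polynomial
\[
p_0^2S-(\alpha_1p_0+\alpha_0)G_1,
\]
of degree at most seven, vanishes on the branches. By (\ref{pz}),
$p_0,\dots,p_3$ are polynomials of degree at most two in the state, and
they take all values with $p_0\ne0$. So the displayed polynomial is
identically zero. As $G_1$ contains $\beta p_2^3$, it is not divisible by
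$p_0$. It follows that $\alpha_0=\alpha_1=0$ and $S=0$, and the
combination is trivial.

The branch values of $(\Phi_1,\dots,\Phi_{128})$ therefore span
$\mathbb C^{128}$. This proves (B), and with it Theorem~\ref{main}. \qed

For fixed $W$, the constants in (i) are uniform over the plaintexts
$u+\phi$ with $\phi\in B(W,M)$ and $M$ small enough. Indeed, such $\phi$
are uniformly small on compact subsets of $\mathbb C$. By continuous
dependence, the domain $\Omega$, the disc $\Delta$, the paths and all the
bounds used in Section~\ref{regression} can be kept fixed.

\section{Limit on the accuracy of any attack}

In view of this uniformity, the next theorem shows that the exponent in
(i) has the optimal order. It applies to any map from noisy ciphertexts
on $I$ to plaintext estimates, even one that knows the key.

\begin{thm}\label{lower}
Fix a key with band-limited drive, a band-limited $u$, a number $W>0$ and
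a compact set $\Xi$ of admissible states with positive measure. There is
$c_0>0$ with the following property. For all small $\eps$ and every
attack, there is $\phi\in B(W,\eps^{1/5})$ such that the error in the
plaintext $u+\phi$ exceeds $\eps\exp(c_0\ell)$ on at least one third of
$\Xi$.
\end{thm}

\begin{pf}
The ciphertext is a smooth function of the plaintext in $C(I)$ and the
state $\xi=x(0)$. Its first two derivatives are bounded near
$\{u\}\times\Xi$. Solve the variational equation of (\ref{master}) at
$(u,\xi)$ with $\delta x(0)=v=(1,0,0,0)$ and $\delta u=-\delta x_1$, and
call this input $\lambda_\xi$. Then the ciphertext has zero derivative in
the direction $(\lambda_\xi,v)$, and $\lambda_\xi(0)=-1$. The functions
$\lambda_\xi$ are holomorphic and uniformly bounded near $I$, and depend
continuously on $\xi$.

Let $n=\lfloor\ell/4\rfloor$ and let $\mathcal T_i$ be the Chebyshev
polynomials. For $\alpha\in\mathbb R^{n+1}$ put
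\[
\chi(t)=\frac{\sin(Wt/n)}{\sin(WT/n)},\qquad
\phi_\alpha=\sum_{i=0}^n\alpha_i\,\mathcal T_i(\chi).
\]
The spectrum of $\phi_\alpha$ lies in $[-W,W]$. On the real line,
$|\mathcal T_i(\chi)|\le(Cn)^n\le\eps^{-1/4}$ for small $\eps$. Hence, for
$\alpha$ in the cube $\mathcal A=[-\eps^{1/2},\eps^{1/2}]^{n+1}$,
\[
\phi_\alpha\in B(W,\eps^{1/5}),\qquad
\|\phi_\alpha\|\le(n+1)\eps^{1/2}.
\]

The inverse $\chi^{-1}(\zeta)$ tends to $T\zeta$ locally uniformly in
$\mathbb C$. So $\lambda_\xi\circ\chi^{-1}$ is holomorphic and bounded in
a fixed ellipse around $[-1,1]$. Its first $n+1$ Chebyshev coefficients
$g(\xi)$ are bounded and satisfy
$\|\phi_{g(\xi)}-\lambda_\xi\|\le C\rho^{-n}$ for a fixed $\rho>1$
\cite{Trefethen}.

Let $(\alpha,\xi)$ stand for plaintext $u+\phi_\alpha$ and state $\xi$.
Put $\eta=\eps\rho^{n/2}=\eps^{1-o(1)}$ and consider the shear
\[
\Sigma(\alpha,\xi)=(\alpha+\eta g(\xi),\ \xi+\eta v).
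\]
By Taylor's formula, the ciphertexts of a point of $\mathcal A\times\Xi$
and of its image differ by at most
\[
C\eta\bigl(\rho^{-n}+(n+1)\eps^{1/2}+\eta\bigr)<\eps .
\]
Their plaintexts differ at $t=0$ by at least $\eta/2$. The same data are
compatible with both points, so any attack has error above $\eta/5$ at
one of them.

The set of points of $\mathcal A\times\Xi$ with error above $\eta/5$ is
relatively open, hence measurable. The shear preserves Lebesgue measure.
It maps a fraction $1-o(1)$ of $\mathcal A\times\Xi$ into that set, since
$n\eta/\eps^{1/2}\to0$ and translation is continuous in $L^1$. So the
error exceeds $\eta/5$ on a fraction at least $1/2-o(1)$. Fubini's theorem
gives the required $\alpha$, and $\eta/5\ge\eps\exp(c_0\ell)$ for a fixed
$c_0>0$. \qed
\end{pf}

\section{Plaintext retrieval for transmitters of any order}

The designer might also replace the oscillator. Consider
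\begin{equation}\label{general}
\dot x=F(x)+v(t),\qquad Y=x_1+u(t),\qquad x\in\mathbb R^\nu,
\end{equation}
where $F$ is a secret polynomial vector field of degree $r$. The
components of $v$ are secret band-limited signals, which may contain the
plaintext. An additive constant in $u$ cannot be identified here, since it
can be absorbed by translating $x_1$.

\begin{thm}\label{generic}
Let $\nu,r\ge2$ and let $u,v$ be band-limited. For almost every admissible
pair $(F,x(0))$, the regression attack recovers $u-u(0)$ on $I$ with error
$\eps^{1-o(1)}$. The attack depends only on $\nu$, $r$, $T$ and $\eps$.
\end{thm}

\begin{pf}
Put $w_i=1+i(r-1)$ and $m=w_1\cdots w_\nu$. Give weight $1$ to each $x_k$
and weight $w_{j+1}$ to each $v_k^{(j)}$. Regard the latter as independent
variables $V$. Then $p_i=x_1^{(i)}$ is a polynomial in $(x,V)$ of weight
at most $w_i$. It equals a form $\pi_i(x)$ of degree $w_i$, determined by
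the top-degree part of $F$, plus terms of lower degree in $x$. Give weight
$w_i$ to $p_i$, $\pi_i$ and $Y^{(i)}$.

\emph{Step 1: two generic properties.} We claim that, for $F$ outside a
proper algebraic set,
\begin{itemize}
\item[(a)] $\pi_1,\dots,\pi_\nu$ have no common complex zero except $0$;
\item[(b)] the monomials in $\pi_0,\dots,\pi_\nu$ of weight at most $m$,
other than $\pi_0^m$, are linearly independent.
\end{itemize}
Both conditions are Zariski open, so one example suffices. Up to a linear
change of coordinates, take $\dot x_k=x_k^r$ with observed variable
$\sum2^kx_k$. Then $\pi_i$ is a nonzero multiple of
$\sum_k2^kx_k\zeta_k^i$, where $\zeta_k=x_k^{r-1}$.

At a common zero of $\pi_1,\dots,\pi_\nu$, group the nonzero $x_k$ by the
value of $\zeta_k$. By the Vandermonde determinant, $\sum2^kx_k=0$ in each
group. This is impossible, because the $x_k$ of a group have equal
moduli. So (a) holds, and by B\'ezout's theorem a generic fibre of
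$(\pi_1,\dots,\pi_\nu)$ has $m$ points.

Suppose that $\pi_0$ does not separate these points. Then a local
biholomorphism $x\mapsto\tilde x\ne x$ preserves $(\pi_0,\dots,\pi_\nu)$,
and the differentials of this map at $x$ and $\tilde x$ have the same
range. After rescaling the axes, that range is the hyperplane spanned by
the vectors $(1,\zeta_k,\dots,\zeta_k^\nu)$, which generically determines
the set $\{\zeta_k\}$. So on an open set $\tilde x$ is a fixed permutation
of $x$, with entries multiplied by fixed roots of unity. Invariance of
$\sum2^kx_k$ forces $\tilde x=x$, a contradiction. Hence no relation has
degree below $m$ in $\pi_0$, which proves (b).

\emph{Step 2: the equation.} Work over the field of rational functions in
the coefficients of $F$. By (a), the polynomials in $x$ modulo
$(\pi_1,\dots,\pi_\nu)$ have a monomial basis $b_1=1,b_2,\dots,b_m$.
Every polynomial in $(x,V)$ of weight at most $w$ can be written as
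\[
\sum_jB_j(p_1,\dots,p_\nu,V)\,b_j,\qquad
\mbox{weight}(B_j)\le w-\deg b_j .
\]
This follows by induction on the degree in $x$: reduce each monomial
modulo the $\pi_i$, and replace $\pi_i$ by $p_i$ minus its lower terms.

Apply this to $p_0b_i$, obtaining $p_0b_i=\sum_jB_{ij}b_j$. Then
$\det(p_0\,\mathrm{Id}-B)=0$ is a relation among $p_0,\dots,p_\nu,V$ of
weight at most $m$, monic of degree $m$ in $p_0$.

Let $\Phi_0=Y^m$, and let $\Phi_1,\dots,\Phi_J$ be the other monomials in
$Y,\dots,Y^{(\nu)}$ of weight at most $m$. Include the coefficients of $F$
in the state as constant components. Substituting $p_i=Y^{(i)}-u^{(i)}$
gives (E) on each compact admissible set that avoids the poles of the
rational coefficients. Countably many such sets cover almost all
admissible pairs. Every variable in the relation other than $p_0$ has
weight at least two. Therefore the coefficient of $Y^{m-1}$ is a constant
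minus $mu(t)$, which yields $u-u(0)$.

\emph{Step 3: branching.} Take $t_0=0$, $t=\mu^2\tau$ and
$F_k=\mu^{-2}(-x_k^2+\mu x_{k+1})$, with indices modulo $\nu$. Then
\[
x_k'=-x_k^2+\mu x_{k+1}+O(\mu^2).
\]
At $\mu=0$ all solutions are rational. Choose $x_k=1/(\tau-\tau_k)$ with
distinct nonzero $\tau_k$, and call its initial state $X_0$. The
first-order corrections satisfy
\[
\bigl((\tau-\tau_k)^2\eta_k\bigr)'
=\frac{(\tau-\tau_k)^2}{\tau-\tau_{k+1}} .
\]
A loop around $\tau_{k+1}$ changes $\eta_k(0)$ by a nonzero amount and
leaves the other components unchanged. So Lemma~\ref{grid} applies in the
coordinates $(x-X_0)/\mu$. It gives branch values on no hypersurface of
degree at most $m$.

This property persists under small changes of $F$, so we may assume (b)
as well. At $t=0$ the $\Phi_j$, $j\ge1$, are polynomials in $x$ of degree
at most $m$ whose top forms are the monomials in (b). They are thus
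linearly independent, and remain so on the branch values. This proves
(B), and Proposition~\ref{attack} completes the proof. \qed
\end{pf}

\section{Conclusion}

The weakness found in \cite{Alvarez} does not depend on a spectral gap.
For almost every state, any ciphertext segment of Bowong's transmitter
determines a nonconstant band-limited plaintext together with the
parameters and the drive. Linear regression retrieves them with error
$\eps\exp[O(\log\eps^{-1}/\log\log\eps^{-1})]$ at any fixed success
probability, and this order of the exponent is optimal. Passing to a
generic polynomial oscillator of higher order or degree does not protect
the plaintext.

These bounds are asymptotic in the measurement precision. Their constants
have not been estimated and may be large for short segments, and no
simulations are reported. The precision needed against a particular
circuit remains to be determined.

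\begin{thebibliography}{99}

\bibitem{survey} S. Li, G. Alvarez, Z. Li, W.A. Halang, Analog chaos-based
secure communications and cryptanalysis: a brief survey, arXiv:0710.5455.

\bibitem{Yang} T. Yang, L.-B. Yang, C.-M. Yang, Phys. Lett. A 247 (1998)
105.

\bibitem{Short} K.M. Short, Int. J. Bifurcation Chaos 4 (1994) 959.

\bibitem{Perez} G. P\'erez, H.A. Cerdeira, Phys. Rev. Lett. 74 (1995) 1970.

\bibitem{Broomhead} D.S. Broomhead, J.P. Huke, M.A.S. Potts, Physica D 89
(1996) 439.

\bibitem{Dedieu} H. Dedieu, M.J. Ogorza{\l}ek, IEEE Trans. Circuits Syst. I
44 (1997) 948.

\bibitem{Beth} T. Beth, D.E. Lazic, A. Mathias, in: Advances in
Cryptology, CRYPTO '94, Springer, 1994, p.~318.

\bibitem{Vaidya} P.G. Vaidya, S. Angadi, Chaos Solitons Fractals 17 (2003)
379.

\bibitem{Anstett} F. Anstett, G. Mill\'erioux, G. Bloch, IEEE Trans.
Circuits Syst. I 53 (2006) 2673.

\bibitem{Anishchenko} V.S. Anishchenko, A.N. Pavlov, Phys. Rev. E 57 (1998)
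2455.

\bibitem{Brunton} S.L. Brunton, J.L. Proctor, J.N. Kutz, Proc. Natl. Acad.
Sci. USA 113 (2016) 3932.

\bibitem{Tran} G. Tran, R. Ward, Exact recovery of chaotic systems from
highly corrupted data, arXiv:1607.01067.

\bibitem{Shumaylov} Z. Shumaylov, P. Zaika, P. Scholl, G. Kutyniok,
L. Horesh, C.-B. Sch\"onlieb, When is a system discoverable from data?
Discovery requires chaos, arXiv:2511.08860.

\bibitem{Boulle} N. Boull\'e, D. Halikias, S.E. Otto, A. Townsend, A
zero-one law for one-shot system identification, arXiv:2607.15832;
One-shot identification of analytic systems, arXiv:2611.30470.

\bibitem{Bowong} S. Bowong, Phys. Lett. A 326 (2004) 102.

\bibitem{Alvarez} G. Alvarez, L. Hern\'andez, J. Mu\~noz, F. Montoya,
S. Li, Security analysis of communication system based on the
synchronization of different order chaotic systems, arXiv:nlin/0506056.

\bibitem{Ziglin} S.L. Ziglin, Funct. Anal. Appl. 16 (1982) 181.

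\bibitem{Fournier} J.D. Fournier, G. Levine, M. Tabor, J. Phys. A 21 (1988)
33.

\bibitem{Goriely} A. Goriely, M. Tabor, Physica D 85 (1995) 93.

\bibitem{Gonchar} A.A. Gonchar, A local condition of single-valuedness of
analytic functions, Mat. Sb. 89 (1972) 148.

\bibitem{Ransford} T. Ransford, Potential Theory in the Complex Plane,
Cambridge University Press, 1995.

\bibitem{Levin} B.Ya. Levin, Distribution of Zeros of Entire Functions,
American Mathematical Society, 1980.

\bibitem{Trefethen} L.N. Trefethen, Approximation Theory and Approximation
Practice, SIAM, 2013.

\bibitem{Gromak} V.I. Gromak, I. Laine, S. Shimomura, Painlev\'e
Differential Equations in the Complex Plane, de Gruyter, 2002.

\end{thebibliography}
\end{document}
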